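# Thermal Amplitude of Vortex Waves in a Rotating Cloud of Bose–Einstein Condensed Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate how far thermal excitations displace a vortex line from the axis of a rotating, harmonically trapped condensate. We sum over all modes of the three-dimensional Bogoliubov equations and prove a formula for the mean square displacement in the Thomas–Fermi limit, uniformly in the temperature. It gives the dependence on the rotation rate, the shape of the trap and the position along the line.

PACS numbers 03.75.Lm, 03.75.Kk, 05.30.Jp

&nbsp;

Quantised vortices have been created in trapped condensates [1,2], and waves on them have been detected [3]. Before these experiments, Barenghi [4] pointed out that such waves should be thermally excited. Keeping one sinusoidal wave in a uniform cloud of radius $R$ and number density $n$, he estimated the amplitude as

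$$A^2\approx\frac{32\,k_BT\,R}{\pi\, mn\,\Gamma^2\ln(R/a_{core})},\qquad \Gamma=h/m.\tag{1}$$

Svidzinsky and Fetter later found the modes of a trapped vortex by matched asymptotic expansions [5], see also [6,7]. The corresponding line energy has been analysed rigorously [8,9]. Thermal fluctuations have been studied by numerical sampling of the Bogoliubov state [10] and by simulations [11,12]. There are also a variational quantum theory for a vortex in an optical lattice [13], a semiclassical treatment of the thermal atoms in the core [14], and a recent mathematical study of vortex Gibbs measures [15]. We know of no controlled formula for the thermal amplitude in a three-dimensional trap.

This report supplies such a formula. The difficulty is that the position of the core is a pointwise observable. Phonons, surface modes and free particles all contribute to it, and the line ends where the density vanishes and the thin-core picture fails. We prove that two contributions survive, one from the modes of Ref. [5] and one from free particles.

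Let the trap have frequencies $\omega_\perp$ and $\omega_z=\lambda\omega_\perp$, and let $\mu$ be the chemical potential in the laboratory frame. The Thomas–Fermi radii are $R$ and $R_z=R/\lambda$, the central Thomas–Fermi density is $n_0$, and $\xi=\hbar/\sqrt{2m\mu}$. Put

$$\varepsilon=\xi/R,\qquad L=\ln(1/\varepsilon),\qquad \omega_*=\frac{\hbar L}{2mR^2},\qquad \lambda_T^2=\frac{2\pi\hbar^2}{mk_BT}.$$

The cloud rotates at $\Omega=\Lambda\omega_*$. The vortex state is $\sqrt{n_0}F(r,z)e^{i\theta}$, with $F$ the positive, decaying solution of the Gross–Pitaevskii equation. To first order, a fluctuation $\delta\psi$ moves its zero to $x+iy=-\delta\psi/(\sqrt{n_0}F_r)$. The thermal mean square displacement is therefore

$$A^2(z)=\left.\frac{\langle\delta\psi^\dagger\delta\psi\rangle_T-\langle\delta\psi^\dagger\delta\psi\rangle_0}{n_0F_r^2}\right|_{r=0},\tag{2}$$

where averages are taken with the Bogoliubov Hamiltonian in the rotating frame.

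With $s=z/R_z$, the line modes of Ref. [5] are the bounded solutions of

$$-\lambda^2[(1-s^2)S_j']'-2S_j+\Lambda(1-s^2)S_j=\nu_j(1-s^2)S_j,\qquad\int_{-1}^1(1-s^2)S_j^2\,ds=1.\tag{3}$$

They are spheroidal functions. The lowest eigenvalue has the form $\nu_0=\Lambda-\Lambda_0(\lambda)$. Let $f$ be the vortex profile of a uniform gas, $f''+f'/r-f/r^2+(1-f^2)f=0$, and let $c_0=f'(0)\approx0.583$.

**Theorem.** *Fix $\lambda>0$, $\Lambda>\Lambda_0$ and $s_0<1$. For small $\varepsilon$ the Bogoliubov energy is positive, apart from the global phase mode. As $\varepsilon\to0$,*

$$A^2=\frac1{\pi n_0R_z}\sum_{j\ge0}\frac{S_j(s)^2}{e^{\hbar\omega_*\nu_j/k_BT}-1}+\frac{\zeta(3/2)\,\xi^2}{c_0^2\,n_0\lambda_T^3(1-s^2)^2}+o\!\left(\frac{k_BT}{n_0R_z\hbar\omega_*}+\frac{\xi^2}{n_0\lambda_T^3}\right),\tag{4}$$

*uniformly in $T>0$ and $|s|\le s_0$. In particular, the relative error tends to zero uniformly for $k_BT\ge\hbar\omega_*$.*

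To prove this we measure lengths in units of $R$ and energies in units of $\hbar^2/2mR^2$, with $k_B=1$. Then $\Omega=\Lambda L$ and

$$H_0F=0,\qquad H_0=-\Delta+r^{-2}+V,\qquad V=(F^2-a)/\varepsilon^2,\qquad a=1-r^2-\lambda^2z^2.$$

Since $F>0$, we have $H_0\ge0$. The function $\Phi=F/r$ is smooth and positive. It solves $(-\Delta_5+V)\Phi=0$, where $\Delta_5=\partial_r^2+3r^{-1}\partial_r+\partial_z^2$ is the Laplacian of $\mathbb R^4\times\mathbb R$. We write

$$a_0=1-\lambda^2z^2,\qquad\delta=\varepsilon^{2/3},\qquad\rho=|a|+\delta,\qquad\ell=\varepsilon/\sqrt\rho\le\delta.$$

Thus $\ell$ is the local healing length, and $\rho$ changes by a bounded factor over a distance $\ell$. The signs $\lesssim$ and $\asymp$ hide constants independent of $\varepsilon$ and $T$, and $\kappa$ denotes a small positive number. Integrals without a stated measure are volume integrals in $\mathbb R^3$.

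Consider a fluctuation $e^{i\theta}(ue^{ik\theta}+\bar ve^{-ik\theta})$ with $k\ge1$. We may take $w=(v,u)$ real. With $X=v+u$ and $Y=v-u$, its energy $Q_k$ is given by

$$2Q_k=\Big\langle X,\Big(H_0+\frac{k^2}{r^2}+\frac{2F^2}{\varepsilon^2}\Big)X\Big\rangle+\Big\langle Y,\Big(H_0+\frac{k^2}{r^2}\Big)Y\Big\rangle+2k\int\Big(\Omega-\frac2{r^2}\Big)XY.\tag{5}$$

Only $k=1$ contributes on the axis. Put $Q=Q_1$ and $\sigma=\int XY$. The modes satisfy $Q(w_j,\cdot)=\omega_j\sigma(w_j,\cdot)$, that is $\mathcal Bw_j=\omega_jw_j$, where

$$\mathcal B=\Omega+\begin{pmatrix}-\Delta+V+F^2/\varepsilon^2&F^2/\varepsilon^2\\-F^2/\varepsilon^2&\Delta-4r^{-2}-V-F^2/\varepsilon^2\end{pmatrix}.\tag{6}$$

Once $Q>0$ is known, they form a $Q$-orthogonal basis, because $\sigma$ is compact relative to $Q$. Normalise them by $Q(w_j)=\pi L$. Then (2) becomes

$$A^2=\frac{T}{\pi n_0RL}\sum_j\varphi(|\omega_j|/T)\,\eta_z(w_j)^2,\qquad\varphi(x)=\frac x{e^x-1},\qquad\eta_z(w)=\frac{v(0,z)}{\Phi(0,z)},\tag{7}$$

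where both signs of $\omega_j$ occur. Steps (i)–(vi) below reduce $Q$ to an energy on the line. Steps (vii) and (viii) evaluate the sum (7).

**(i)** We begin with the vortex profile. For a ball $B$ of centre $x_0$ and radius $t$,

$$\inf_B(a-\varepsilon^2/r^2)-\pi^2\varepsilon^2/t^2\le F(x_0)^2\le\Big(\sup_B\sqrt{a_+}+C\varepsilon/t\Big)^2.$$

For the lower bound, increase a multiple of the first Dirichlet eigenfunction of $B$ from zero. It remains a subsolution, and so cannot touch $F$, until its squared maximum reaches the left side. For the upper bound, $y=(F-\sup_B\sqrt{a_+})_+$ obeys $\Delta y\ge y^3/\varepsilon^2$, so it lies below the supersolution $C\varepsilon t/(t^2-|x-x_0|^2)$.

Taking $t=\ell$ gives $F^2\lesssim\rho$ and $|V|\lesssim\ell^{-2}$. Harnack's inequality and the interior gradient estimate [16] then apply to $\Phi$ on five-dimensional balls of radius $\ell$. The lower bound gives $F^2\gtrsim\rho$ when $a/\delta$ and $r/\ell$ exceed a large constant. Every point with $a\ge-\delta$ is within $O(\ell)$ of such a point. Hence

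$$|\nabla\ln\Phi|\lesssim\frac1\ell\ \text{ everywhere},\qquad\Phi^2\asymp\frac{\rho}{r^2+\ell^2}\ \text{ for }a\ge-\delta.\tag{8}$$

Taking $\varepsilon\ll t\ll r$ shows that $F^2/a\to1$ whenever $a\ge\kappa$ and $r/\varepsilon\to\infty$. The maximum principle gives $F\le1$. It also places the maximum of $\Phi$ in $a\ge0$, so $\Phi\lesssim1/\varepsilon$. Moreover $\Phi_r\le0$, because

$$(-\Delta_5+V+3r^{-2}+2F^2/\varepsilon^2)\Phi_r=-2r\Phi(1+\Phi^2)/\varepsilon^2$$

and the operator on the left is positive.

Now rescale by $\varepsilon/\sqrt{a_0}$ about a point of the axis with $a_0\ge\kappa$. Any limit of $F/\sqrt{a_0}$ has the form $fy$, where $y\asymp1$ and $y\to1$ uniformly as $r\to\infty$. In $\mathbb R^5$ it obeys $\nabla\cdot(r^{-2}f^2\nabla y)=r^{-2}f^4y(y^2-1)$. If $\sup y>1$ or $\inf y<1$, that value is attained by a limit of translates in $z$, contrary to the strong maximum principle. Thus $y=1$, and

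$$\Phi(0,z)=(1+o(1))\,c_0a_0/\varepsilon.\tag{9}$$

**(ii)** We next dispose of the sectors $k\ne1$. There is $p_0\in(0,1)$ such that

$$p(V+r^{-2})+2F^2/\varepsilon^2\gtrsim p/\ell^2\qquad(0<p\le p_0).\tag{10}$$

For $a\le-\delta$ this follows from $V\ge|a|/\varepsilon^2$. Elsewhere $V\ge-\ell^{-2}$, and we use $r^{-2}$ if $r\le\ell/2$ and $F^2\gtrsim\rho$ otherwise. Since $H_0\ge p_0H_0$, it follows that $H_0+2F^2/\varepsilon^2\gtrsim\ell^{-2}$.

Let $k\ge2$. Where $\Omega r^2\le2$, the cross term in (5) is bounded by $k^2(X^2+Y^2)/r^2$. Elsewhere it is bounded by $k^2Y^2/r^2+\Omega^2r^2X^2$, and $\Omega^2r^2\lesssim L^2\rho/\delta\ll\ell^{-2}$. So $Q_k>0$. For $k=0$ the amplitude and phase are governed by $H_0+2F^2/\varepsilon^2$ and $H_0$, and only the global phase has zero energy.

**(iii)** In a uniform gas, a translation of the vortex has $(X,Y)=(F_r,\Phi)$. In the trap $F_r$ changes sign, so we construct a positive substitute. Define

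$$H_1=H_0+r^{-2}+2F^2/\varepsilon^2,\qquad G=H_1^{-1}(2rF/\varepsilon^2)>0,\qquad q=G/F,\qquad P=F_r+G.$$

Differentiating the equation for $F$, and rewriting that for $\Phi$, gives

$$H_1P=2\Phi/r^2,\qquad(H_0+r^{-2})\Phi=2(P-G)/r^2.\tag{11}$$

Since $P>0$ near the axis, testing the first equation with the negative part of $P$ gives $P\ge0$, and then $P>0$. From $\Phi_r\le0$ we get $P\le\Phi(1+rq)$.

We claim that for each $n\ge0$ there is $C=C(n)$ with

$$q\le L^C(1+r/\delta),\qquad P\le L^C\frac{\delta^2\Phi}{r^2+\delta^2}\qquad\text{for }a\ge-2\delta L^n.\tag{12}$$

Take $p=L^{-2n-1}$ and $t=\delta/p^2$. For $U=F\Phi^{-p}h$ with $h>0$, differentiation and (8) give

$$\frac{H_1U}U\ge pV+\frac1{r^2}+\frac{2F^2}{\varepsilon^2}-\frac{C|\nabla h|}{\ell h}-\frac{|\Delta_5h|}h.$$

By (10) this is $\gtrsim p/\ell^2$ for $h=(r^2+t^2)^{1/2}$, and also for $h=r^{-3}$ in $r\ge t$. Note that $\Phi^p\lesssim1$.

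Comparison with the first barrier gives $q\lesssim\Phi^{-p}(r+t)/(p\delta)$. Hence $P\lesssim\Phi^{1-p}$ for $r\le t$. Comparison with the second gives $P\lesssim t^2\Phi^{1-p}/r^2$ for $r\ge t$. Integrating (8) shows that $\ln(1/\Phi)\lesssim L+L^{3n/2}$ in the region of (12). So $\Phi^{-p}\lesssim1$ there, and (12) follows.

Inside the cloud we have the sharper statements

$$q\lesssim(r+\ell)/\rho\ \text{ for }a\ge\delta L^3,\qquad aq/r\to1\ \text{ for }a\ge\kappa,\ r\ge\varepsilon L^3.\tag{13}$$

Indeed $\mathcal Mq=2r/\varepsilon^2$, where $\mathcal M=-\Delta_5-2\nabla\ln\Phi\cdot\nabla+r^{-2}+2F^2/\varepsilon^2$. Work in the ball of radius $\ell L^2$ about the point $x_0$ in question, with $\ell=\ell(x_0)$. For small $c$, the function $h=\cosh(c|x-x_0|/\ell)$ satisfies $\mathcal Mh\gtrsim h/\ell^2$. Also $r\lesssim(r(x_0)+\ell)h$. Comparison gives the first statement, since by (12) the boundary values contribute at most $\varepsilon^{-C}e^{-cL^2}$ at $x_0$. For the second, apply the same comparison to $\pm[q-r(x_0)/a(x_0)]$, whose source is $o(r(x_0)/\varepsilon^2)$.

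**(iv)** We now factorise the energy, adapting a device from the stability theory of the Ginzburg–Landau vortex [17]. Until step (vi), let $w$ be supported in $a\ge-2\delta L^n$. Write $X=P\alpha$ and $Y=\Phi\beta$. Integration by parts with (11) gives the exact identity

$$2Q=\int\Big[\Phi^2|\nabla\beta|^2+P^2|\nabla\alpha|^2+\frac{2\Phi P}{r^2}(\alpha-\beta)^2-\frac{2q}r\Phi^2\beta^2\Big]+2\Omega\sigma.\tag{14}$$

It is first obtained for $w$ vanishing near the axis. It extends by density, since $P$ and $\Phi$ are positive and locally Lipschitz, and $P-\Phi=O(r)$.

To confine the negative term to small $r$, put $\beta=K\gamma$, with $K=1+Mr^2$ and $M=\sqrt L$. Using $\nabla\cdot(\Phi^2\nabla K)=4M\Phi(P-G)$, we obtain

$$2Q=D-2\int(1-M^2r^4)\frac qr\Phi^2\gamma^2-4M\int K\Phi P\gamma^2+2\Omega\sigma,\tag{15}$$

$$D=\int\Big[K^2\Phi^2|\nabla\gamma|^2+P^2|\nabla\alpha|^2+\frac{2\Phi P}{r^2}(\alpha-\beta)^2\Big].$$

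Let $b_\varepsilon(z)$ be the mean of $\gamma$, with weight $dr/r$, over $\varepsilon L^3<r<r_1=L^{-3}$. This is a coarse-grained displacement of the line. Define

$$N=D+L\int_{\lambda|z|<1/2}b_\varepsilon^2\,dz.$$

The Cauchy–Schwarz inequality and $F^2/a\to1$ give

$$\int_{a_0>\kappa}a_0b_\varepsilon'^2\,dz\le(1+o(1))\frac D{2\pi L}.\tag{16}$$

At height $z$, put $\ell=\ell(0,z)$, $\gamma_0=\gamma(\ell,z)$ and $d(z)=\int\Phi^2\gamma_r^2\,r\,dr$. Along any radial segment from the axis on which $a\ge0$ and $\rho\asymp a_0$, the same inequality and (8) give

$$a_0|\gamma-\gamma_0|^2\lesssim d(z)\,[r^2+\ell^2+\ell^2\ln_+(\ell/r)].\tag{17}$$

In particular $|b_\varepsilon-\gamma_0|^2\lesssim r_1^2d$ for $a_0>\kappa$. With (16), this yields $\int_{a>1/2}\Phi^2\gamma^2\lesssim N$.

**(v)** We show next that the surface of the cloud and the ends of the line contribute little to the lower-order terms of (15). The constants in this step do not depend on $\kappa$.

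By (8), $\Phi^2/\rho$ decreases outwards along each ray from the origin, up to a constant factor, as long as $a\ge-\delta$. For $x'$ preceding $x$ on a ray, Cauchy–Schwarz therefore gives

$$\Phi(x)^2|\gamma(x)-\gamma(x')|^2\lesssim\rho(x)\ln\frac4{\rho(x)}\int_{x'}^x\Phi^2|\nabla\gamma|^2\,|dx|.$$

Averaging over $x'$ in the shell $1/2<a<3/4$ and over directions, we find on each level surface of $a$

$$\int\Phi^2\gamma^2\,dS\lesssim N\rho\ln(4/\rho)\qquad(-\delta\le a\le1/2).\tag{18}$$

For the exterior, take a cutoff $\chi$ which vanishes for $a\ge0$ and equals $1$ for $a\le-\delta$. By (5), $(Q-\Omega\sigma)(\chi w)\ge\varepsilon^{-2}\int|a|\chi^2|w|^2$. By (14), the same quantity is

$$\lesssim D+L\int\chi^2Y^2+\delta^{-2}\int_{-\delta<a<0}|w|^2.$$

The middle term is absorbed by the lower bound and the last term. In the strip $-\delta<a<0$, (12) with $n=0$ gives $X^2\le L^C[Y^2+\delta^2\Phi P(\alpha-\beta)^2/r^2]$. Using (18), we get

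$$\int_{a<-\delta}\ell^{-2}|w|^2\le L^{C_0}N,\qquad C_0\text{ independent of }n.\tag{19}$$

Consequently $\int\Phi^2\gamma^2\lesssim N$, and the region $a<2\delta L^3$ contributes at most $\delta^2L^CN$ to this integral.

On a disc $r<\ell$ the function $\Phi$ varies by a bounded factor, and Hardy's inequality $\int\gamma^2/r\lesssim\int(\ell\gamma_r^2+\gamma^2/\ell)$ holds. We combine this with $q/r\lesssim(1+\ell/r)/\rho$ for $a\ge\delta L^3$, and with $q/r\le L^C(\delta^{-1}+r^{-1})$ elsewhere. The result is

$$\int_{a<\kappa}\frac qr\Phi^2\gamma^2\lesssim\int_{0<a<2\kappa}\frac{\Phi^2\gamma^2}\rho+\delta L^CN\lesssim[\kappa\ln(1/\kappa)+o(1)]\,N.\tag{20}$$

Now consider $\sigma=\int\Phi P\alpha\beta$. By (12) and Cauchy–Schwarz, it differs from $\int K^2\Phi P\gamma^2$ by $O(\delta L^CN)$. The regions $r>\sqrt\delta$ and $a_0<2\delta L^3$ also contribute only $O(\delta L^CN)$ to the latter integral. On the remaining discs $K\to1$ and $P\lesssim\Phi$. There (8), (13) and (17) give

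$$\int_0^{\sqrt\delta}\Phi P\,r\,dr=\tfrac12F(\sqrt\delta,z)^2+O(\delta),\quad\int_0^{\sqrt\delta}\Phi^2r\,dr\asymp a_0L,\quad\int_0^{\sqrt\delta}\Phi^2|\gamma-\gamma_0|^2r\,dr\lesssim\delta d.\tag{21}$$

The last two relations imply $La_0\gamma_0^2\lesssim\int\Phi^2\gamma^2r\,dr+\delta d$. Hence

$$\int K^2\Phi P\gamma^2\lesssim\frac NL,\qquad\int_{a_0<\kappa}K^2\Phi P\gamma^2\lesssim[\kappa+o(1)]\frac NL.\tag{22}$$

**(vi)** We can now pass to the limit. For arbitrary $w$, choose $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ for $a\ge-\delta L^n$ and $\chi_1=0$ for $a\le-2\delta L^n$. Compute $b_\varepsilon$, $D$ and $N$ from $\chi_1w$, and put $N'=\int\ell^{-2}|\chi_2w|^2$. The usual localisation formula is

$$Q(w)=Q(\chi_1w)+Q(\chi_2w)-\int(|\nabla\chi_1|^2+|\nabla\chi_2|^2)|w|^2.$$

Here $|\nabla\chi_i|^2\lesssim L^{-3n}\ell^{-2}$. Fix $n$ with $3n>C_0$, so that by (19) the last term is $o(N+N')$. Also $Q(\chi_2w)\gtrsim N'$ and $|\sigma(\chi_2w)|\le\delta^2N'$.

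On $\lambda|z|<1$ define

$$\bar\sigma(b)=\int a_0b^2\,dz,\qquad\bar Q(b)=\int(a_0b'^2-2b^2+\Lambda a_0b^2)\,dz.$$

This is the form of equation (3). Its domain is that of Legendre's form, which embeds compactly in $L^2$ and in which smooth, compactly supported functions are dense. For $\Lambda>\Lambda_0$ it is positive, with $\bar Q$-orthonormal eigenfunctions $b_j=(\lambda/\nu_j)^{1/2}S_j$.

Take any sequence $\varepsilon\to0$ with $N+N'\lesssim L$. By (16), a subsequence of $b_\varepsilon$ converges locally uniformly to some $b$ in this domain. We claim that

$$\sigma(w)\to\pi\bar\sigma(b),\qquad\frac{Q(w)}{\pi L}\ge\frac{D+cN'}{2\pi L}+\int(\Lambda a_0-2)b^2dz-o(1)\ge\bar Q(b)-o(1).\tag{23}$$

The first statement follows from (21) and (22) on letting $\kappa\to0$.

For the second we use (15). The term with coefficient $4M$ is $O(M)=o(L)$. The term containing $q$ is nonnegative for $r>M^{-1/2}$, and (20) controls its part with $a_0<\kappa$. In the remaining region, $\Phi^2q/r\lesssim1/[r(r+\varepsilon)]$, and $\Phi^2q/r=(1+o(1))/r^2$ for $r\ge\varepsilon L^3$. By (17), the integral of $|\gamma-b_\varepsilon|^2$ with this weight is $O(L/M+r_1^2L^2)=o(L)$. The integral of $\gamma^2$ is therefore $2\pi L\int_{a_0>\kappa}b^2dz+o(L)$. Letting $\kappa\to0$ and using (16) proves (23).

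It follows that $Q\gtrsim N+N'$ for small $\varepsilon$. Otherwise some sequence has $N+N'=L$ and $Q\le o(L)$. Then (23) forces $b=0$ and $D+N'=o(L)$, so $N+N'=o(L)$, a contradiction. This completes the proof of positivity, and shows that (23) applies whenever $Q\lesssim L$.

The bound (23) is attained. For smooth, compactly supported $b$, take $\alpha=\beta=\chi(r)b(z)$, where the fixed cutoff $\chi$ equals $1$ near the axis and keeps the support in $a>0$. On this support $\int P^2r\,dr\lesssim\int\Phi Pr\,dr\lesssim1$. So (13), (14) and (21) give $Q/\pi L\to\bar Q(b)$ and $\sigma\to\pi\bar\sigma(b)$.

Number the modes of positive frequency $w_0,w_1,\dots$ in increasing order. The trial functions and the min–max principle for $\sigma/Q$ give $\limsup\omega_j/L\le\nu_j$. By (23), the limits of the $w_j$ are $\bar\sigma$-orthogonal, with $\bar Q\le1$ and $\bar\sigma=\lim L/\omega_j$. Induction on $j$ now shows that $\omega_j/L\to\nu_j$ and that the limit of $w_j$ is $\pm b_j$.

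**(vii)** We must still relate the coarse-grained displacement to the pointwise one. Let $Z\ge1$ and $\Theta\ge\varepsilon^{-2}$ satisfy $\varepsilon^2L\sqrt\Theta=o(Z)$. Let $w$ and $\tilde w$ be finite sums of modes with $\mathcal Bw=\Theta\tilde w$ and $Q(w),Q(\tilde w)\lesssim L$. We claim that, for $\lambda|z|\le s_0$,

$$\eta_z(w)=b_\varepsilon(z)+o(\sqrt Z).\tag{24}$$

Let $B_t$ be the ball of radius $t$ about $x_0=(0,z)$ in $\mathbb R^3$. For $c\varepsilon\le t\le r_1$ we have $\Phi\gtrsim1/t$ on $B_t$, so $\|\nabla\gamma\|_{L^2(B_t)}\lesssim t\sqrt L$. By Poincaré's inequality, the means of $\gamma$ over $B_t$ and $B_{t/2}$ differ by $O(\sqrt{tL})$. These differences sum to $O(\sqrt{r_1L})=o(1)$ over dyadic radii. The mean over $B_{r_1}$ is $b_\varepsilon(z)+o(1)$, by (16) and (17). The mean $\bar\gamma$ over $B_{c\varepsilon}$ is therefore also $b_\varepsilon(z)+o(1)$.

For small $c$, the identity $P=\Phi+r\Phi_r+G$ gives $P\asymp\Phi\asymp1/\varepsilon$ on $B_{c\varepsilon}$. The bound $D\lesssim L$ and Sobolev's inequality then show that $\alpha-\bar\gamma$ and $\beta-\bar\gamma$ are $O(\varepsilon\sqrt L)$ in $L^6(B_{c\varepsilon})$.

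Choose $t$ with $\varepsilon^2L/Z\ll t\ll\Theta^{-1/2}$. On $B_t$ these two functions have root mean square $O(\varepsilon\sqrt{L/t})=o(\sqrt Z)$. Both $P$ and $\Phi$ equal $(1+o(1))\Phi(x_0)$ there. So the mean of $v/\Phi(x_0)$ over $B_t$ is $\bar\gamma+o(\sqrt Z)$.

The same estimates show that $w$ and $\tilde w$ have root mean square $O(\Phi(x_0)\sqrt Z)$ on $B_t$. By the first row of (6), that of $\Delta v$ is $O(\Theta\Phi(x_0)\sqrt Z)$. Since $1/|x|$ is locally square integrable, Green's formula shows that $v(x_0)$ differs from its mean by $O(t^2\Theta\Phi(x_0)\sqrt Z)$. This proves (24).

**(viii)** Finally we evaluate (7). For uniformity it suffices to treat an arbitrary sequence of $\varepsilon\to0$, temperatures and convergent heights. Put $Z=1+\varepsilon^2L\sqrt T$. If $T\le\varepsilon^{-3}$, take $\Theta=\varepsilon^{-3}$ and call every mode *low*. If $T>\varepsilon^{-3}$, take $\Theta=\kappa T$, with $\kappa\ge\varepsilon$ tending slowly to zero, and call a mode low if $|\omega|\le\Theta$. In both cases $\varepsilon^2L\sqrt\Theta=o(Z)$, and $\omega^2\varphi(|\omega|/T)\lesssim\Theta^2$ for low modes.

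Fix $J$. For $j<J$, step (vi) and (24), applied with $Z=1$ and $\Theta=\varepsilon^{-2}$, show that the $j$th term of the sum is $\varphi(L\nu_j/T)b_j(z)^2+o(1)$. Here we use that $x\varphi'(x)$ is bounded.

The sum over the other low modes is the supremum of $\eta_z(w)^2$ over their finite combinations

$$w=\sum_i c_i\,\varphi(|\omega_i|/T)^{1/2}w_i,\qquad\sum_ic_i^2=1.$$

Every such $w$ satisfies the hypotheses of (24). By (23), any limit $b$ has $\bar Q(b)\le1$ and is orthogonal to $b_0,\dots,b_{J-1}$. Hence $b(z)^2\le\sum_{j\ge J}b_j(z)^2$. This tends to zero as $J\to\infty$, because evaluation at an interior point is bounded with respect to $\bar Q$. We conclude that

$$\sum_{\rm low}\varphi(|\omega_j|/T)\,\eta_z(w_j)^2=\sum_{j\ge0}\varphi(L\nu_j/T)\,b_j(z)^2+o(Z).\tag{25}$$

Inserted in (7), this gives the first term and the error term of (4). If $T\le\varepsilon^{-3}$, the second term of (4) lies within that error, and we are done.

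For $T>\varepsilon^{-3}$ the modes with $|\omega|>\kappa T$ remain. Rescale lengths about $x_0$ by $T^{-1/2}$. Then $\mathcal B/T$ is a self-adjoint operator on $L^2$ plus a perturbation of norm $O(\varepsilon)$. Its resolvent at any fixed nonreal point $\tau$ is therefore uniformly bounded.

On vectors $(v,0)$, the operator $\mathcal B/T$ differs from $-\Delta$ by potentials of size $O(\varepsilon(1+|x|^2))$. The free Green function is square integrable and decays exponentially. By the resolvent identity, any product of resolvents applied to a point source at $x_0$ in the first component converges in $L^2$ to the free one. The same holds for the adjoints. So the kernel at $(x_0,x_0)$ of a product of two or more resolvents converges.

Apply this to the function $x(x^2+1)^{-2}(x-\tau)^{-1}$ of $\mathcal B/T$. Write $x_j=\omega_j/T$, and let $\hat v_j$ be $v_j(x_0)$ in the normalisation $|\sigma(w_j)|=1$. We obtain convergence of the Stieltjes transforms of the positive measures

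$$T^{-3/2}\sum_j|x_j|(x_j^2+1)^{-2}\,\hat v_j^2\,\delta_{x_j}.$$

These measures therefore converge vaguely to the free one, and their integrals of $(1+x^2)^{-1}$ stay bounded. Since the Bose factor decays exponentially, for fixed $\kappa$

$$T^{-3/2}\sum_{|x_j|>\kappa}\frac{\hat v_j^2}{e^{|x_j|}-1}\to\int_{k^2>\kappa}\frac{d^3k}{(2\pi)^3}\frac1{e^{k^2}-1}.$$

If $\kappa\to0$ slowly enough, the left side tends to $\zeta(3/2)/(4\pi)^{3/2}$. Multiplying by $T^{3/2}/[n_0R\,\Phi(0,z)^2]$ and using (9) gives the second term of (4). The theorem is proved.

We now return to physical units and compare (4) with (1). For $k_BT\gg\hbar\omega_*$ the first term of (4) becomes

$$A^2_{\rm waves}=\frac{8\pi\,k_BT\,R_z}{mn_0\Gamma^2\ln(R/\xi)}\,g(s),\qquad g(s)=\lambda^2\sum_j\frac{S_j(s)^2}{\nu_j}=-\frac{y(s)\,y(-s)}{2\,y(0)\,y'(0)}.\tag{26}$$

Here $y$ solves (3) with $\nu=0$ and is regular at $s=1$. The last equality is the Wronskian formula for the diagonal of the Green function. This term dominates (4) until $k_BT\sim\mu(R/\xi L)^2$, far above the chemical potential. Beyond that temperature the free particles take over.

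Equation (26) contains three effects absent from (1). First, $g\simeq\lambda^2S_0^2/(\Lambda-\Lambda_0)$ as the rotation slows to the stability threshold, so the amplitude diverges there. Second, $g\simeq\frac12\ln[1/(1-|s|)]$ towards the ends of the line. Third, $g\simeq3\lambda^2/[4(\Lambda-3)]$ in a flat trap, so the length which sets the amplitude is then $R^2/R_z$.

As an example, take a spherical cloud at the thermodynamic critical velocity, which is $\Lambda=5$ to leading order [18]. The series $y=\sum y_n(1-s)^n$ has $y_0=1$ and

$$2(n+1)^2y_{n+1}=(n^2+n-2)y_n+10y_{n-1}-5y_{n-2}.$$

It gives $y(0)\approx1.01$, $y'(0)\approx-1.10$ and $g(0)\approx0.46$. We use the $^{87}$Rb figures of Ref. [4]: $T=10^{-7}$ K, $R=5\ \mu$m, $n_0=10^{13}$ cm$^{-3}$ and $\xi\approx a_{core}=0.24\ \mu$m. Then $A_{\rm waves}\approx0.9\ \mu$m at the centre, close to the $1.1\ \mu$m estimated there.

These numbers are only indicative. The logarithm is about $3$, and we have proved no rate of convergence. The theorem also concerns the quadratic Bogoliubov Hamiltonian, and (2) locates the actual zero of the field only while $A\ll\xi$. Without that identification, (2), (4) and (9) give the Bogoliubov density of thermal atoms on the axis of the core.

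We conclude that, in a large cloud and over a wide range of temperatures, long vortex waves account for the whole leading thermal distortion of the core, with the amplitude given by (4).

&nbsp;
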